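\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Ht}{\widetilde H}

\title{Gap-free Graphs of Every Homotopy Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every finite simplicial complex is homotopy equivalent to the independence complex of a gap-free graph, which can be taken locally Cohen--Macaulay and of the same dimension. If only the homology is prescribed, the resolution of the edge ideal can be made linear for any number of steps. Hence for every $r\geq 2$ there is a Cohen--Macaulay gap-free graph $G$ such that $I(G)^s$ has a linear resolution exactly when $s\geq r$. It also follows that every finite connected complex has the homology of a torsion-free hyperbolic group.
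\end{abstract}

\section{Introduction}

Let $G$ be a graph whose vertices are the variables of a polynomial ring $S$ over a field $k$, and let $I(G)$ be its edge ideal. Nevo and Peeva \cite{NP} asked whether the large powers of $I(G)$ have linear resolutions whenever $G$ is gap-free. The first results came from excluding one more induced subgraph: the claw \cite{Nevo}, the cricket \cite{Ban}, or the diamond, as in the work of Erey \cite{Erey}. In each of these classes $\reg(I(G))\leq 3$, and the powers are linear from the square on. The question was recently settled by Dupont Garc\'ia \cite{DG} and by H\`a \cite{Ha}. By \cite{DG}, if $G$ is gap-free, then $I(G)^s$ has a linear resolution exactly when $s\geq \reg(S/I(G))$. This number is determined by the homology of the independence complex of $G$ and of its links, so it remains to understand these complexes.

They are subject to strong restrictions. In dimensions two and three every complex has a subdivision which is the independence complex of a gap-free graph \cite{Dr,PS}, but no closed manifold of dimension at least five has such a triangulation \cite{JS03}. The regularity is at most logarithmic in the number of vertices \cite{DHS}. Constantinescu, Kahle and Varbaro proved that $\reg(S/I(G))\leq 4$ when $S/I(G)$ is Gorenstein \cite{CKV16}, and gave a doubly logarithmic bound when it is Cohen--Macaulay \cite{CKV19}. Building on \cite{JS03,Os}, they also showed that there is no constant bound for general gap-free graphs \cite{CKV19}. Those constructions produce a homology class of large dimension, but they do not control the rest of the homology. As far as we know, both parts of the following question have remained open.

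\begin{question}\label{q:main}
Which homotopy types occur among the independence complexes of gap-free graphs? Is the regularity of Cohen--Macaulay gap-free graphs bounded, or equivalently, is there one exponent from which all their powers have linear resolutions?
\end{question}

We prove in Theorem~\ref{thm:main} that every finite complex is homotopy equivalent to the independence complex of a gap-free graph. The dimension can be preserved, and $S/I(G)$ can be made Buchsbaum. For every $p$, the same holds up to integral homology with a resolution that is linear for $p$ steps. In particular the second part of Question~\ref{q:main} has a negative answer over every field (Corollary~\ref{cor:cm}). Another consequence is a version of the Kan--Thurston theorem \cite{KT} with hyperbolic groups (Corollary~\ref{cor:kt}). The closest earlier result we know is Leary's version with CAT(0) groups \cite{Le}.

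As in \cite{Ma,Le}, we replace each simplex by an acyclic or contractible block. The difficulty is to construct the blocks. A reflection construction fills a given sphere, but it creates much more homology than it kills. Our main idea is to let many fillings share one spine, so that the rank of their total homology is smaller than their number. The fillings can then be used to kill their own homology.

\section{Preliminaries}
\subsection{Graphs and simplicial complexes}

All graphs are finite and simple. All simplicial complexes are finite and contain the empty face. A graph $G$ is \textbf{gap-free} if its complement $G^c$ has no induced $4$-cycle. The \textbf{independence complex} $\Ind(G)$ consists of the cliques of $G^c$.

Adjacency, distance, cycles, cliques and connected sets in a complex refer to its $1$-skeleton. We write $N(U)$ for the set of vertices adjacent to some vertex of $U$. A complex is \textbf{flag} if every clique is a face. A subcomplex $A$ of $X$ is \textbf{induced} if it contains every face of $X$ whose vertices lie in $A$. We write $X^{(d)}$ for the $d$-skeleton, $\sd X$ for the barycentric subdivision, $\lk_X F$ for the link of a face, $*$ for the join, and $f(X)$ for the number of nonempty faces. The $d$-simplex is $\Delta^d$. Homology has integer coefficients unless a field is shown.

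We fix an integer $m\geq 4$. The following notions depend on $m$, and are adapted from \cite{JS06}.

\begin{definition}
A complex is \textbf{large} if it is flag and has no induced cycle of length $4,\dots,m$. Let $A$ be an induced subcomplex of $X$. An \textbf{outer set} of $A$ is a connected set of fewer than $m$ vertices of $X$, none of them in $A$. We call $A$ \textbf{convex} if $N(U)\cap A$ is a clique, possibly empty, for every outer set $U$.
\end{definition}

Induced subcomplexes and links of large complexes are large. We will often use the following observation. If $U$ is an arc of an induced cycle, and the vertices just before and after $U$ are equal or adjacent, then the cycle consists of $U$ and these one or two vertices.

\begin{lemma}\label{lem:convex}
\begin{enumerate}[$(i)$]
\item If $A$ is convex in $X$, then two vertices of $A$ at distance at most $m$ in $X$ have the same distance in $A$.
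\item If $A$ is convex in $B$ and $B$ is convex in $X$, then $A$ is convex in $X$.
\item Let $X_1$ and $X_2$ be large, and suppose $A=X_1\cap X_2$ is induced in $X_1$ and convex in $X_2$. Then $X_1\cup X_2$ is large and $X_1$ is convex in it.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ If a shortest path left $A$, a maximal subpath outside $A$ would be an outer set, and could be skipped.

$(ii)$ Let $U$ be an outer set of $A$ in $X$. The case $U\cap B=\emptyset$ is clear. Otherwise, the neighbors in $B$ of each component of $U\setminus B$ form a clique which meets $U\cap B$. Hence $U\cap B$ is connected and has the same neighbors in $A$ as $U$.

$(iii)$ Both $X_i$ are induced in the union, and no edge joins $X_1\setminus A$ to $X_2\setminus A$. So the union is flag and $X_1$ is convex. If an induced cycle of length at most $m$ meets $X_2\setminus A$, the observation above shows that it lies in $X_2$.
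\end{proof}

\subsection{Regularity of edge ideals and their powers}

The \textbf{regularity} of a graded module $M$ is the largest value of $j-i$ for which the Betti number $b_{i,j}(M)$ is nonzero. We say $I(G)$ satisfies $\mathbf{N_p}$ if $b_{i,j}(I(G))=0$ whenever $i<p$ and $j\neq i+2$.

\begin{theorem}\cite[Theorem~2.1]{EGHP}\label{thm:eghp}
Let $p\geq 2$. The ideal $I(G)$ satisfies $N_p$ if and only if $G^c$ has no induced cycle of length $4,\dots,p+2$.
\end{theorem}

Thus $N_p$ says that $\Ind(G)$ is large for $m=p+2$, and $N_2$ says that $G$ is gap-free. The next statement collects standard results of Hochster and Schenzel. Here $\mathfrak m$ is the graded maximal ideal of $S$.

\begin{theorem}\cite[Chapter~II]{St}\label{thm:hochster}
Let $X=\Ind(G)$ have dimension $d$.
\begin{enumerate}[$(i)$]
\item $\reg(S/I(G))$ is the largest $j$ such that $\Ht_{j-1}(A;k)\neq 0$ for some induced subcomplex $A$. It is also the largest $j$ such that $\Ht_{j-1}(\lk_XF;k)\neq 0$ for some face $F$.
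\item Suppose $\Ht_i(\lk_XF;k)=0$ for all nonempty faces $F$ and all $i<d-|F|$. Then $X$ is pure, $S/I(G)$ is Buchsbaum of dimension $d+1$, and $H^{i+1}_{\mathfrak m}(S/I(G))\cong \Ht^{i}(X;k)$ for $i<d$.
\end{enumerate}
\end{theorem}

We need the following result only to pass from $I(G)$ to its powers.

\begin{theorem}\cite[Theorem~1]{DG}\label{thm:powers}
If $G$ is gap-free and has an edge, then
$$\reg(I(G)^s)=\max\{2s,\ s+\reg(S/I(G))\}\quad\text{for all } s\geq 1.$$
\end{theorem}

\section{Gluing large complexes}

This section gives two ways of making new large complexes. The first folds one part of a complex onto another.

\begin{lemma}\label{lem:fold}
Let $B\subseteq A$ be induced subcomplexes of a large complex $Z$, and let $\rho\colon A\to B$ be a simplicial retraction which collapses no edge. Suppose that for every outer set $U$ of $A$, the set $N(U)\cap A$ is a clique or is contained in $B$. Let $D$ be the image of $Z$ under the vertex map $\pi$ which is $\rho$ on $A$ and the identity elsewhere. Then $D$ is large, and as a space it is $Z\cup_\rho B$.
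\end{lemma}
\begin{proof}
The complex $B$ is induced in $D$. The map $\pi$ is injective on every face of $Z$, and on $N(U)\cap A$ for every outer set $U$.

Let $F$ be a clique of $D$ not contained in $B$, and let $b\in F\cap B$. Every $y\in F\setminus B$ has a neighbor in $\rho^{-1}(b)$. Using the outer sets $\{y,y'\}\subseteq F\setminus B$, we see that this neighbor $\tilde b$ is unique and does not depend on $y$. The vertices $\tilde b$ lie in $N(y)\cap A$, so either they form a clique or each $\tilde b$ equals $b$. In both cases they form a face of $Z$ together with $F\setminus B$, and this is the only face mapped onto $F$. Hence $D$ is flag, and $\pi$ is a bijection from the faces outside $A$ to the faces outside $B$. This identifies $D$ with $Z\cup_\rho B$.

Suppose $\gamma$ is an induced cycle of $D$ of length between $4$ and $m$. It meets $B$, since otherwise it is an induced cycle of $Z$. The components of $\gamma\setminus B$ are then outer sets of $A$. If each of them has all its neighbors in $A$ inside $B$, then $\gamma$ is again an induced cycle of $Z$. So $F=N(U)\cap A$ is a clique for some component $U$, and therefore $\gamma\subseteq U\cup\rho(F)$. But $\pi$ is an isomorphism between the graphs induced on $U\cup F$ and on $U\cup \rho(F)$, which contradicts the largeness of $Z$.
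\end{proof}

The second construction uses certain finite groups. Groups of this kind are due to Januszkiewicz and \'Swi\k{a}tkowski \cite{JS03,JS06} and to Otto \cite{Ot}. We include a proof, which follows Otto's method of chains of cosets.

\begin{lemma}\label{lem:group}
Let $E$ be a finite set and let $\ell\geq 3$. There is a finite group $W$ generated by involutions $a_e$, $e\in E$, with the properties below. Here $W_T$ is generated by the $a_e$ with $e\in T$, and a coset means a left coset of some $W_T$.
\begin{enumerate}[$(i)$]
\item $W_T\cap W_{T'}=W_{T\cap T'}$.
\item There is a homomorphism $\sgn\colon W\to\{\pm1\}$ with $\sgn(a_e)=-1$ for all $e$.
\item Pairwise intersecting cosets have a common element.
\item The intersection graph of a family of cosets has no induced cycle of length $4,\dots,\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct finite groups $W_T$, generated by involutions $a_e$ with $e\in T$, by induction on $|T|$. For all $T'\subsetneq T$ we require that
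\begin{enumerate}[(a)]
\item $a_e\mapsto a_e$ defines a homomorphism $W_{T'}\to W_T$, and
\item killing the $a_e$ with $e\notin T'$ defines a homomorphism $W_T\to W_{T'}$.
\end{enumerate}
Then $W_{T'}$ is a subgroup and a retract of $W_T$, and the retractions give $(i)$ and $(ii)$ in each $W_T$. For $|T|\leq 1$ take the group of order $2^{|T|}$.

Let $|T|\geq 2$. A \emph{$T$-chain} is a union $R_1\cup\dots\cup R_n$ with $n\leq\ell$, where each $R_i$ carries a free transitive right action of $W_{T_i}$ for some $T_i\subsetneq T$. We require that $R_i\cap R_j=\emptyset$ for $|i-j|\geq 2$, and that $R_i\cap R_{i+1}$ is a single orbit of $W_{T_i\cap T_{i+1}}$ in both sets, with the same action. For $e\in T$, let $a_e$ act on each $R_i$ with $e\in T_i$ in the given way, and fix all other points. There are finitely many $T$-chains up to isomorphism. Let $W_T$ be the permutation group generated by the $a_e$ on their disjoint union. The chains with $n=1$ give (b).

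Property (a) is clear for $|T'|\leq 1$. Otherwise let $O$ be an orbit of $\langle a_e: e\in T'\rangle$ in a $T$-chain. We must show that $W_{T'}$ acts on $O$. Put $T_i'=T'\cap T_i$. By $(i)$ in $W_{T_i}$, an orbit of $W_{T_i'}$ in $R_i$ meets $R_{i+1}$ in at most one orbit of $W_{T_i'\cap T_{i+1}'}$, and likewise for $R_{i-1}$. Hence $O=O_i\cup\dots\cup O_j$, where $O_h=O\cap R_h$ is one orbit of $W_{T_h'}$. If $T_h'=T'$ for some $h$, then $O=O_h$. If not, then $O$ is a $T'$-chain. In both cases $W_{T'}$ acts on $O$, which proves (a).

Set $W=W_E$. We claim that there is no cyclic sequence of cosets $R_1,\dots,R_n$ with $3\leq n\leq\ell$ such that $R_i\cap R_{i+1}\neq\emptyset$ and $R_{i-1}\cap R_i\cap R_{i+1}=\emptyset$ for all $i$. In such a sequence no $R_i$ is $W$ or a single element, so $|E|\geq 2$. Gluing disjoint copies of the $R_i$ along $R_i\cap R_{i+1}$ for $1\leq i<n$ gives an $E$-chain. Choose $w_i\in R_i\cap R_{i+1}$, with $w_0=w_n$. The product
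$$(w_0^{-1}w_1)(w_1^{-1}w_2)\cdots(w_{n-1}^{-1}w_n)=1$$
moves the point $w_0$ in the copy of $R_1$ to the point $w_n$ in the copy of $R_n$. These copies are disjoint, and the claim follows.

The claim gives $(iv)$, and $(iii)$ for three cosets. A nonempty intersection of cosets is a coset, so $(iii)$ follows in general by induction.
\end{proof}

We now reflect a complex in some of its faces, in the manner of Davis \cite{Da}. Let $X$ be large, and let $\Gamma$ be a subcomplex with at least one vertex, not necessarily induced. Let $E$ be the set of facets of $\Gamma$, and take $W$ from Lemma~\ref{lem:group} with $\ell=m+2$. For a vertex $x$ of $X$ let $E(x)=\{\sigma\in E: x\in\sigma\}$. For $w\in W$ let $X_w$ be the copy of $X$ on the vertices $(x,wW_{E(x)})$. A subscript $w$ denotes the copy in $X_w$ of a face, a subcomplex or a chain. With new vertices $c_w$, put
$$Y=\bigcup_{w\in W}X_w,\qquad \widehat Y=\bigcup_{w\in W}c_w*X_w .$$

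\begin{lemma}\label{lem:reflect}
\begin{enumerate}[$(i)$]
\item $\widehat Y$ is large and $X_w$ is convex in $\widehat Y-c_w$. In particular, $Y$ is large and $X_w$ is convex in $Y$.
\item $X_w\cap X_{w'}\subseteq \Gamma_w$ for $w\neq w'$.
\item For $\sigma\in E$, we have $\sigma_w=\sigma_{w'}$ if and only if $w'\in\{w,wa_\sigma\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a nonempty face $F$, we have $F_w=F_{w'}$ if and only if $w^{-1}w'\in W_T$, where $T$ is the set of facets of $\Gamma$ containing $F$. This gives $(ii)$ and $(iii)$.

$(i)$ Assign a coset to each vertex of $\widehat Y$: its second coordinate if it lies in $Y$, and $\{w\}$ if it is $c_w$. The vertices of $c_w*X_w$ are those whose coset contains $w$. Adjacent vertices of $Y$ have adjacent first coordinates, so every clique on these vertices is a face of $c_w*X_w$. By Lemma~\ref{lem:group}$(iii)$ every clique lies in one such cone. Hence $\widehat Y$ is flag.

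If two distinct nonadjacent vertices have intersecting cosets, then they lie in $Y$, and their first coordinates $x,x'$ are distinct and nonadjacent. Then $E(x)\cap E(x')=\emptyset$, so the two cosets share exactly one element.

Let $\gamma$ be an induced cycle of $\widehat Y$ of length between $4$ and $m+2$. By Lemma~\ref{lem:group}$(iv)$, the polygon $\gamma$ can be triangulated by diagonals whose ends have intersecting cosets. The three cosets of each triangle have a common element. By the previous paragraph, this element is the same for two triangles sharing a diagonal. So $\gamma$ lies in one cone $c_w*X_w$, and being induced, it lies in $X_w$. Thus $\widehat Y$ is large. Moreover, suppose an outer set $U$ of $X_w$ in $\widehat Y-c_w$ had two nonadjacent neighbors in $X_w$. A shortest path between them through $U$ would form with $c_w$ an induced cycle of length between $4$ and $m+2$, which we have just excluded.
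\end{proof}

\begin{corollary}\label{cor:share}
Let $X$ and $\Gamma$ be as above and let $\varepsilon>0$. There is a large complex which is a union of convex copies $X_1,\dots,X_n$ of $X$, such that $X_i\cap X_j\subseteq\Gamma_i$ for $i\neq j$ and $f(\Gamma_1\cup\dots\cup\Gamma_n)<\varepsilon n$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:reflect}$(iii)$ gives $f(\bigcup_w\Gamma_w)\leq |W|f(\Gamma)/2$. Repeat the construction with the pair $(Y,\bigcup_w\Gamma_w)$ in place of $(X,\Gamma)$. Convexity and the condition on intersections are preserved, and each step at least halves the ratio $f(\bigcup_i\Gamma_i)/n$.
\end{proof}

\section{Replacing simplices by blocks}

We work in two settings at once. In the \textbf{homological setting} $m\geq4$ is arbitrary, \textbf{trivial} means acyclic, and an \textbf{equivalence} is a map inducing an isomorphism on homology. In the \textbf{homotopical setting} $m=4$, trivial means contractible, and an equivalence is a homotopy equivalence.

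A complex is \textbf{ordered} if its vertices carry a partial order which is total on every face. Barycentric subdivisions are ordered by inclusion. We define blocks $D_e$, and complexes $K^\#$ for ordered complexes $K$, by a joint recursion.

\begin{definition}\label{def:block}
Let $D_0$ be a point, and let $K^\#=K$ if $\dim K\leq 0$. Suppose $D_0,\dots,D_{e-1}$ have been chosen, and put $\Sigma_{e-1}=(\partial\Delta^e)^\#$. An \textbf{$e$-block} is a large trivial complex $D_e$ of dimension at most $e$ such that
\begin{enumerate}[$(i)$]
\item $\Sigma_{e-1}$ is a convex subcomplex of $D_e$, and
\item a generator of $\Ht_{e-1}(\Sigma_{e-1})$ bounds a chain of $D_e$ with coefficients $0,\pm1$.
\end{enumerate}
If $\dim K=e$, then $K^\#$ is obtained from $(K^{(e-1)})^\#$ by gluing one copy of $D_e$ along $(\partial\sigma)^\#$ for each $e$-face $\sigma$. The order on $\sigma$ identifies $(\partial\sigma)^\#$ with $\Sigma_{e-1}$.
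\end{definition}

We take $D_1$ to be the path of length $m+1$. Until the end of this section we assume that $D_0,\dots,D_d$ have been chosen. The operation $\#$ preserves unions and intersections of subcomplexes.

\begin{lemma}\label{lem:sharp}
Let $K$ be ordered with $\dim K\leq d$. Then $K^\#$ is large, $\dim K^\#\leq\dim K$, and $L^\#$ is convex in $K^\#$ for every subcomplex $L$. There is a continuous map $\kappa\colon K^\#\to K$ which restricts to an equivalence $L^\#\to L$ for every $L$.
\end{lemma}
\begin{proof}
Use induction on the number of faces. One passes from $L$ to $K$ by adding one face at a time, and Lemma~\ref{lem:convex}$(ii)$ and $(iii)$ give the first assertion. The map $\kappa$ extends over each new block because the corresponding simplex is contractible. Blocks are trivial, so its restrictions are equivalences by the Mayer--Vietoris sequence, or by the gluing theorem for homotopy equivalences.
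\end{proof}

Next we build mapping cylinders. Write $K^*=(\sd K)^\#$. A vertex $v$ of $K$ is denoted by $\hat v$ when it is regarded as a vertex of $K^*$.

\begin{lemma}\label{lem:cylinder}
Let $g\colon K\to X$ be a simplicial map, where $X$ is large and $\dim K\leq d$. There is a large complex $\Cyl(g)$, obtained from the disjoint union of $X$ and $K^*$ by adding faces which join $K^*$ to $g(K)$, such that
\begin{enumerate}[$(i)$]
\item $X$ is convex and $\dim\Cyl(g)\leq\max\{\dim X,\dim K+1\}$;
\item $X$ is a deformation retract, and the inclusion of $K^*$ is homotopic to $g\kappa$;
\item each $\hat v$ is adjacent to $g(v)$, and some simplicial retraction $\Cyl(g)\to X$ sends each $\hat v$ to $g(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a vertex $x$ of $X$, let $L_x\subseteq\sd K$ consist of the chains of faces $\sigma$ with $x\in g(\sigma)$. Join $x$ to all vertices of $L_x^\#$, and let $\Cyl(g)$ be the clique complex of the resulting graph.

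If $x,x'$ are distinct and nonadjacent, then $L_x^\#$ and $L_{x'}^\#$ are disjoint. Their union is convex, so their distance in $K^*$ exceeds $m$ by Lemma~\ref{lem:convex}$(i)$. Hence $X$ is convex. Suppose $\gamma$ is an induced cycle of length between $4$ and $m$. It must meet both $X$ and $K^*$. By convexity it consists of an arc $y,\dots,y'$ in $K^*$ with $y\neq y'$, and of equal or adjacent vertices $x,x'$ of $X$. The ends of the arc lie in the convex subcomplex $L_x^\#\cup L_{x'}^\#$ of $K^*$, and its other vertices do not. So $yy'$ is an edge of $L_x^\#$ or of $L_{x'}^\#$. Then three vertices of $\gamma$ form a triangle, which is impossible. Thus $\Cyl(g)$ is large.

Let $\tau$ be a nonempty face of $K^*$, and let $\sigma_0\subsetneq\dots\subsetneq\sigma_r$ be the smallest chain whose block contains $\tau$. The vertices of $X$ adjacent to all of $\tau$ are exactly those of $g(\sigma_0)$. Since $|\tau|+|g(\sigma_0)|\leq r+1+|\sigma_0|\leq\dim K+2$, we get $(i)$. As $g(\sigma_0)$ is a nonempty simplex, the faces $\tau\cup\alpha$ with $\alpha\subseteq g(\sigma_0)$ can be collapsed away, in order of decreasing $|\tau|$. So $\Cyl(g)$ collapses onto $X$. In particular, for each nonempty $\sigma\in K$ the cylinder of $\sigma\to g(\sigma)$ is contractible. It contains the images of $\sigma^*$ under both the inclusion and $g\kappa$, so these maps are homotopic by the carrier lemma. For $(iii)$, send each vertex of $K^*$ to one of its neighbors in $X$. This maps $\tau\cup g(\sigma_0)$ into $g(\sigma_r)$.
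\end{proof}

\begin{corollary}\label{cor:skeleton}
Every large complex $X$ is convex in a large complex $X'$ with $\dim X'\leq\max\{\dim X,d\}$ and $\Ht_*(X')\cong H_*(X,X^{(d-1)})$. In the homotopical setting, $X'$ is simply connected if $d\geq 2$.
\end{corollary}
\begin{proof}
Let $K=X^{(d-1)}$ and let $C$ be the cone over $K$. Glue the trivial complex $C^*$ to $\Cyl(K\hookrightarrow X)$ along $K^*$, and apply Lemmas~\ref{lem:convex}, \ref{lem:sharp} and \ref{lem:cylinder}. In the homotopical setting the result is homotopy equivalent to $X\cup C$.
\end{proof}

\begin{lemma}\label{lem:disk}
In the homotopical setting there is a $2$-block.
\end{lemma}
\begin{proof}
Start with the cycle $\Sigma_1$ and attach three cylinders in succession, the first along $\Sigma_1$ and each later one along the free end of the previous one. This uses only $D_0$ and $D_1$. We obtain a large annulus $A$ in which $\Sigma_1$ is convex. Let $u_1,\dots,u_n$ be its other boundary cycle. Add a cycle $v_1,\dots,v_n$, join $v_i$ to $u_i$ and $u_{i+1}$, and join one more vertex $o$ to all the $v_i$. The clique complex is a disk, so Definition~\ref{def:block}$(ii)$ holds. An outer set with a neighbor in $\Sigma_1$ lies in $A$, so $\Sigma_1$ is still convex.

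The common neighbors of $o$ and $u_i$ are adjacent, so no induced $4$-cycle contains $o$. The two neighbors of $v_i$ in $A$ are adjacent, so none contains both some $v_i$ and a vertex of $A$ other than the $u_j$. Finally, the $u_i$ and $v_i$ induce the square of a $2n$-cycle, which has no induced $4$-cycle because $n>4$.
\end{proof}

We now construct $D_{d+1}$. We assume $d\geq1$, and $d\geq 2$ in the homotopical setting. By Lemma~\ref{lem:sharp}, $\kappa\colon\Sigma_d\to\partial\Delta^{d+1}$ is an equivalence. Let $z$ be a generator of $H_d(\Sigma_d)$. Comparing with $\partial\Delta^{d+1}$, the part of $z$ in each copy of $D_d$ is a chain whose boundary generates $\Ht_{d-1}(\Sigma_{d-1})$. As $D_d$ has no nonzero $d$-cycles, this is, up to sign, the chain in Definition~\ref{def:block}$(ii)$. Thus $z$ has coefficients $0,\pm1$.

Let $\Lambda$ be obtained from $\Sigma_d$ by attaching a path $t_0,t_1,\dots,t_{3m+4}$, where $t_{3m+4}$ is the last vertex of $\Delta^{d+1}$ and the other $t_i$ are new. Let $P$ be the set of vertices of $\Lambda$ other than $t_0,\dots,t_{m+1}$. The next lemma gives a filling of $\Sigma_d$ with a $d$-dimensional spine.

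\begin{lemma}\label{lem:filling}
There is a large complex $Q$ of dimension at most $d+1$, containing $\Lambda$ as a convex subcomplex, and a subcomplex $\Gamma$ of dimension at most $d$, such that
\begin{enumerate}[$(i)$]
\item $z$ bounds a chain of $Q$ with coefficients $0,\pm1$;
\item the inclusion $\Gamma\to Q$ is an equivalence;
\item $t_0\in\Gamma$, and the distance between $P$ and $\Gamma$ exceeds $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:reflect} to $\Lambda$ and the subcomplex generated by the support of $z$. Put $Q_0=\widehat Y-c_1$, and identify $\Lambda$ with its convex copy $\Lambda_1$. Lemma~\ref{lem:reflect}$(iii)$ gives $\sum_w\sgn(w)z_w=0$. Hence $z$ is the boundary of $-\sum_{w\neq1}\sgn(w)\,c_w*z_w$, and $(i)$ holds in any complex containing $Q_0$.

A $(d+1)$-cycle of $Q_0$ over any field has the form $\sum_w\lambda_w\,c_w*z_w$, where $\lambda_1=0$ and $\sum_w\lambda_wz_w=0$. For $\sigma$ in the support of $z$, the coefficient of $\sigma_w$ in the last sum is $\pm(\lambda_w+\lambda_{wa_\sigma})$. The $a_\sigma$ generate $W$, so all $\lambda_w$ vanish. Thus the top boundary map of $Q_0$ is injective over every field, and hence split injective over $\mathbb Z$. By Corollary~\ref{cor:skeleton}, $Q_0$ is convex in a large complex $Q_1$ of dimension at most $d+1$ whose reduced homology is free and concentrated in degree $d$.

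We claim that there is an equivalence to $Q_1$ from a finite CW complex of dimension at most $d$. In the homotopical setting $Q_1$ is simply connected, and a wedge of $d$-spheres will do. If $d=1$, take a wedge of circles. In the remaining case, $\partial$ maps $C_{d+1}(Q_1)$ isomorphically onto a direct summand of $C_d(Q_1)$. Choose a basis of a complement. Since $Q_1$ is connected and $d\geq2$, the Hurewicz map $\pi_d(Q_1^{(d)},Q_1^{(d-1)})\to C_d(Q_1)$ is a surjective homomorphism. So each basis element is represented by a $d$-disk with boundary in $Q_1^{(d-1)}$. Attach these disks to $Q_1^{(d-1)}$. The map from the resulting complex to $Q_1$ is injective on cellular chains, with acyclic cokernel. This proves the claim.

By simplicial approximation we get a simplicial equivalence $g\colon K\to Q_1$ with $\dim K\leq d$. After attaching a path to $K$, we may assume $g(v)=t_0$ for some vertex $v$. Form $\Cyl(g)$ and attach $m$ further cylinders, each along the inclusion of the free end of the previous one. Call the result $Q$. Let $\Gamma$ be the union of the last free end $K'$ and the path $t_0,\hat v,\hat{\hat v},\dots$ leading to $K'$. Lemma~\ref{lem:cylinder} gives $(ii)$, the bound on the dimension and the convexity of $\Lambda$. The distance from $K'$ to $Q_1$ is $m+1$. The path is sent to $t_0$ by a simplicial retraction onto $Q_1$, and the distance from $t_0$ to $P$ exceeds $m$ by Lemma~\ref{lem:convex}$(i)$. This proves $(iii)$.
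\end{proof}

\begin{proposition}\label{prop:blocks}
In both settings, blocks exist in all dimensions.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:disk} it remains to construct $D_{d+1}$ under the assumptions above.

\emph{Step 1: many fillings on a small spine.} Apply Corollary~\ref{cor:share} to the pair $(Q,\Gamma)$ of Lemma~\ref{lem:filling}, with $\varepsilon=1/(d+1)!$. We get a large complex $M$ which is a union of $n$ convex copies of $Q$. From now on a subscript $j$ refers to the $j$th copy. Put $Y=\bigcup_j\Gamma_j$. As $M$ is obtained from $Y$ by attaching each $Q_j$ along $\Gamma_j$, the inclusion $Y\to M$ is an equivalence.

Let $C$ be the cone over $\sd Y$, ordered with its apex $o$ last. Let $\eta_1,\dots,\eta_c$ be its $(d+1)$-faces. Then $c\leq(d+1)!\,f(Y)<n$. Put $L=C^{(d)}$, and glue $L^\#$ to $\Cyl(Y\hookrightarrow M)$ along $Y^*$. The result $Z$ is large of dimension at most $d+1$, each $\Lambda_j$ is convex in $Z$, and the inclusion $L^\#\to Z$ is an equivalence. Since $C$ is contractible, the reduced homology of $Z$ is concentrated in degree $d$, where the fundamental classes of the complexes $(\partial\eta_j)^\#$ form a basis. In the homotopical setting $Z$ is simply connected. A path can leave $Q_j$ only through $\Gamma_j$, so Lemma~\ref{lem:filling}$(iii)$ shows that
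\begin{equation}\label{eq:far}
\text{every vertex of $Z$ within distance $m$ of $P_j$ lies in $Q_j\setminus\Gamma_j$.}
\end{equation}

\emph{Step 2: folding.} Let $B$ be the subcomplex of $Z$ induced on the vertices of $L^\#$ and on the vertices $t_0,\dots,t_{m+1}$ of $\Lambda_1,\dots,\Lambda_c$. Let $A$ be induced on the vertices of $B$ and on $P_1,\dots,P_c$. Let $\Lambda_j'$ be the part of $\Lambda_j$ on $P_j\cup\{t_{m+1}\}$. By \eqref{eq:far}, $A$ is obtained from $B$ by attaching each $\Lambda'_j$, $j\leq c$, at one vertex.

Define a retraction $\rho\colon A\to B$ on $\Lambda_j'$ as follows. Send $t_{m+1},\dots,t_{2m+2}$ to $t_{m+1},\dots,t_0$. Send $t_{2m+3},\dots,t_{3m+4}$ along the copy of $D_1$ in $L^\#$ from $\hat t_0$ to $o$. Send the copy of $\Sigma_d$ onto $(\partial\eta_j)^\#$ by the standard identification, which takes $t_{3m+4}$ to $o$. Since $t_0$ is adjacent to $\hat t_0$, the map $\rho$ is simplicial and collapses no edge.

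Let $U$ be an outer set of $A$ with a neighbor in some $P_j$, $j\leq c$. By \eqref{eq:far}, $N(U)\cap A\subseteq\Lambda_j$. This set is a clique because $\Lambda_j$ is convex. So Lemma~\ref{lem:fold} gives a large complex $D=Z\cup_\rho B$ of dimension at most $d+1$.

\emph{Step 3: $D$ is trivial.} The map $\rho_*\colon H_*(A)\to H_*(B)$ is split surjective. Its kernel $J_*$ is concentrated in degree $d$, with basis $z_j-\rho(z_j)$ for $1\leq j\leq c$. The Mayer--Vietoris sequence of $Z\cup_\rho B$ therefore reduces to
$$\cdots\to J_i\to H_i(Z)\to H_i(D)\to J_{i-1}\to\cdots .$$
Each $z_j$ bounds in $Q_j$, and the classes $\rho(z_j)$ form a basis of $H_d(Z)$. So $J_d\to H_d(Z)$ is an isomorphism and $D$ is acyclic. In the homotopical setting each $\Lambda_j'$ is simply connected, so $\rho$ induces an equivalence of fundamental groupoids. By van Kampen's theorem $D$ is then simply connected, and hence contractible.

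\emph{Step 4: the boundary.} Since $c<n$, the copy $Q_n$ was not folded, and it embeds in $D$. Identify $\Sigma_d$ with its copy in $Q_n$. By \eqref{eq:far} no vertex of $A$ lies within distance $m$ of it, so it remains convex in $D$. Lemma~\ref{lem:filling}$(i)$ gives Definition~\ref{def:block}$(ii)$. Thus $D$ is a $(d+1)$-block.
\end{proof}

\section{Edge ideals with prescribed homology}

The complexes $K^\#$ have the desired homology or homotopy type, but we have no control over their links. We repair these next. In a complex $X$ of dimension at most $d$, call a face $F$ \textbf{$d$-good} if $\Ht_i(\lk_XF)=0$ for all $i<d-|F|$.

\begin{proposition}\label{prop:links}
Let $d\geq0$ and let $X$ be large with $\dim X\leq d$.
\begin{enumerate}[$(i)$]
\item $X$ is a convex subcomplex and a deformation retract of a large complex of dimension at most $d$ whose nonempty faces are all $d$-good.
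\item $X$ is a convex subcomplex of a large complex of dimension at most $d$ whose faces are all $d$-good.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $d$. For a given $d$, part $(ii)$ follows by applying Corollary~\ref{cor:skeleton}, which makes the empty face $d$-good, and then $(i)$.

To prove $(i)$, let $\sigma$ be a nonempty face which is not $d$-good. Then $|\sigma|\leq d$, so there is no such face when $d=0$. Put $L=\lk_X\sigma$ and $e=d-|\sigma|$. By induction, $L$ is convex in a large complex $L'$ of dimension at most $e$ whose faces are all $e$-good. Glue $\sigma*L'$ to $X$ along $\sigma*L$, and call the result $X'$. The complex $\sigma*L$ is induced in $X$ and convex in the large complex $\sigma*L'$. So $X'$ is large, $X$ is convex in it, and $\dim X'\leq d$. Both joins are cones, so $X$ is a deformation retract of $X'$.

Only the faces $F=F_1\cup F_2$ with $F_1\subseteq\sigma$ and $F_2\in L'$ can have new links.

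\emph{Case 1}: $F_1=\sigma$. The link is $\lk_{L'}F_2$, so $F$ is $d$-good.

\emph{Case 2}: $F_1\neq\sigma$ and $F_2\notin L$. The link is the cone $(\sigma\setminus F_1)*\lk_{L'}F_2$, so $F$ is $d$-good.

\emph{Case 3}: $F_1\neq\sigma$ and $F_2\in L$. The link is obtained from $\lk_XF$ by gluing the cone $(\sigma\setminus F_1)*\lk_{L'}F_2$ along the cone $(\sigma\setminus F_1)*\lk_LF_2$. Its homology is unchanged.

Hence $X'$ has fewer nonempty faces which are not $d$-good, and repeating the step proves $(i)$.
\end{proof}

We can now answer Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
Let $K$ be a finite simplicial complex of dimension $d\geq1$ and let $p\geq2$. There is a gap-free graph $G$ with the following properties, over every field $k$.
\begin{enumerate}[$(i)$]
\item $I(G)$ satisfies $N_p$.
\item $\Ind(G)$ is pure of dimension $d$, and there is a map $\Ind(G)\to K$ which induces an isomorphism on integral homology. If $p=2$, this map is a homotopy equivalence.
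\item $S/I(G)$ is Buchsbaum, and $H^{i+1}_{\mathfrak m}(S/I(G))\cong\Ht^i(K;k)$ for all $i<d$.
\item Let $r=d+1$ if $H_d(K;k)\neq0$, and $r=d$ otherwise. Then $\reg(S/I(G))=r$, and $\reg(I(G)^s)=\max\{2s,s+r\}$ for all $s\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $m=p+2$. Choose blocks by Proposition~\ref{prop:blocks}, in the homotopical setting if $p=2$ and in the homological setting otherwise. Order the vertices of $K$, and apply Proposition~\ref{prop:links}$(i)$ to $K^\#$. The resulting complex $X$ is flag, so $X=\Ind(G)$, where $G$ is the complement of its $1$-skeleton. As $X$ is large, $G$ is gap-free and $(i)$ follows from Theorem~\ref{thm:eghp}. The map in $(ii)$ is the retraction onto $K^\#$ followed by $\kappa$. Purity and $(iii)$ follow from Theorem~\ref{thm:hochster}$(ii)$ and the universal coefficient theorem.

The complex $X$ has an induced subcomplex $\Sigma_{d-1}$, so $\reg(S/I(G))\geq d$ by Theorem~\ref{thm:hochster}$(i)$. The links of nonempty faces have dimension less than $d$. So the regularity is at most $d+1$, with equality exactly when $H_d(X;k)\neq0$. Theorem~\ref{thm:powers} now gives $(iv)$.
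\end{proof}

\begin{corollary}\label{cor:cm}
For all $r\geq2$ and $p\geq2$ there is a gap-free graph $G$ such that, over every field, $S/I(G)$ is Cohen--Macaulay of regularity $r$, the ideal $I(G)$ satisfies $N_p$, and $I(G)^s$ has a linear resolution if and only if $s\geq r$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to $K=\partial\Delta^r$.
\end{proof}

Januszkiewicz and \'Swi\k{a}tkowski \cite{JS06} proved that a finite connected flag complex with no induced cycle of length $4$ or $5$ is aspherical, and that its fundamental group is hyperbolic if there is also no induced $6$-cycle. The case $p=4$ of Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}\label{cor:kt}
For every finite connected simplicial complex $K$ there is a finite aspherical complex $X$ of the same dimension, with hyperbolic fundamental group, and a map $X\to K$ inducing an isomorphism on integral homology.
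\end{corollary}

\begin{remark}
The same asphericity shows that for $p\geq3$ the map in Theorem~\ref{thm:main}$(ii)$ cannot be a homotopy equivalence when $K$ is a $2$-sphere. By \cite{CKV16}, Cohen--Macaulay cannot be replaced by Gorenstein in Corollary~\ref{cor:cm} when $r\geq5$. Our graphs are extremely large, and the construction does not decide whether the doubly logarithmic bound of \cite{CKV19} has the right order.
\end{remark}

\end{document}
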